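\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{Threshold and order of the transition to endogenous crisis waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonlinear onset of synchronization in the model of
bankruptcy waves of Gualdi {\it et al.} We prove that, for all parameters,
there is a single stability threshold, at which periodic waves bifurcate,
and we obtain the Landau coefficient in closed form. The transition, so far
reported as continuous, is discontinuous in whole regions of parameter
space, delimited by tricritical points. We also prove that, with weak noise
and fast revival, crises recur for times exponential in the number of firms
at arbitrarily weak feedback, where the stationary state is stable.
\end{abstract}

\maketitle

Large populations of noisy units can fall into step without any external
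clock, whether the units are pacemaker cells, neurons or indebted firms
\cite{MS,BH,G}. The usual way to locate this transition is to ask when the
incoherent state becomes linearly unstable. That calculation leaves two
questions open. Do the oscillations grow gently from zero, or set in
abruptly? And can the population be synchronized while the incoherent state
is still stable? For an economy, the answers decide whether large crises are
announced by small ones.

Gualdi, Bouchaud, Cencetti, Tarzia and Zamponi \cite{G} introduced a minimal
model of such crises. They derived its eigenvalue equation, solved it
numerically, and reported from numerical integration that the transition of
the basic model is continuous. Their model is the non-leaky case of the noisy
integrate-and-fire equation with a refractory state \cite{CP} (see \cite{CR}
for a review). For leaky neurons, a weakly nonlinear expansion was carried
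out for delayed inhibition \cite{BH}. Rigorous spectral criteria are now
available \cite{CCR,FVM}, but in the refractory case the limit cycle itself
is only observed numerically in \cite{FVM}. Periodic solutions have been
constructed in two different models: by Hopf bifurcation for neurons that
fire at a random rate \cite{CTV}, and at strong coupling for a variant in
which firing also generates the noise \cite{ST}.

Here we answer both questions for the model of Ref.~\cite{G}. We first prove
that it has exactly one threshold $\beta_c$ and that periodic solutions are
always born there. We then derive an explicit quantity, Eq.~(\ref{Lambda}),
whose sign gives the order of the transition, and show that both signs occur.
Finally, we prove that macroscopic crises can sustain themselves far below
$\beta_c$.

In the model, the distance $x$ of each firm from bankruptcy performs a random
walk with drift $-b<0$ and diffusion constant $D$. A firm defaults at $x=0$,
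which moves all active firms down by $\beta\Theta/N$, and it is revived at
$x=\Theta$ at rate $\varphi$. We set $\Theta=D=1$, so that $b$ is the
P\'eclet number $Pe$, and we write $z=b/\varphi$. For $N\to\infty$ firms,
\begin{equation}\label{FP}
\dot P=P''+[b+\beta\nu(t)]P'+J(t)\delta(x-1),
\end{equation}
with $P(0,t)=0$, default rate $\nu=P'(0,t)$, active fraction
$\phi=\int P\,dx$ and $J=\varphi(1-\phi)$. This is ``model II'' of \cite{G};
``model I'' has constant $J$. A stationary state with flux $J_0$ has drift
$c=a+b$, where $a=\beta J_0$, and $\phi=J_0/c$ \cite{G}. Therefore
\begin{equation}\label{B}
\beta=B(a)\equiv\frac{a}{a+b}+\frac{a}{\varphi}.
\end{equation}
Since $B$ increases from $0$ to $\infty$, we may use $a$ as the control
parameter.

We work in $L^2(e^{bx}dx)$, where Eq.~(\ref{FP}) is a smooth semilinear
parabolic equation \cite{setting}. Its linearization differs from
$\partial_x^2+c\,\partial_x$, whose spectrum lies in $\Re\alpha\le-b^2/4$,
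only through the two numbers $\nu$ and $J$. To the right of that line, the
resolvent follows from the $2\times2$ system derived in \cite{G}. The
spectrum there consists of the zeros of the determinant
\begin{equation}\label{Delta}
\Delta(\alpha)=\frac{\alpha(q+ae^{-k})+\varphi q(1-e^{-k})}{\alpha(k+c)},
\end{equation}
and simple zeros are simple eigenvalues. Here $k=\sqrt{c^2/4+\alpha}-c/2$, so
that $\alpha=k(k+c)$, and $q=k+b$. Model I corresponds to $\varphi=0$ in
Eq.~(\ref{Delta}), a value that we allow in the analysis of the zeros.

For $a=0$, a zero would require $\varphi+\alpha=\varphi e^{-k}$, which is
impossible if $\Re\alpha\ge0$ and $\alpha\ne0$. Moreover
$\Delta(0)=1+\varphi b/c^2$, and $\Delta\to1$ at infinity, locally uniformly
in $a$. Unstable zeros can thus appear or disappear only through
$\alpha=\pm i\omega$ with $\omega>0$. On the upper half of this axis write
$k=u+iv$ and $w=2u+c$. Then
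\begin{equation}\label{axis}
v^2=u(u+c),\qquad \omega=vw,\qquad w^2=c^2+4v^2,
\end{equation}
so that $\omega$ increases with $u>0$. The equation $\Delta=0$ reads
$e^F=1$, with
\begin{equation}\label{F}
F=k+\ln(\varphi+\alpha)-\ln(\varphi-a\alpha/q)\equiv U+iV.
\end{equation}
Squaring the moduli shows that $U$ has the sign of $T-a^2$, where
\begin{equation}\label{T}
T=|q|^2e^{2u}+\frac{\varphi^2|q|^2(e^{2u}-1)}{\omega^2}+\frac{2\varphi a}{w},
\end{equation}
while
\begin{equation}\label{V}
V=v+\arctan\frac{\omega}{\varphi}
+{\rm arccot}\,\frac{\varphi|q|^2/(a\omega)-v}{u+b},
\end{equation}
with the arccot in $(0,\pi)$. Hence $v<V<v+3\pi/2$. A marginal mode must have
$V=2\pi n$ with $n\ge1$, and so $v>\pi/2$.

At fixed $u$, the quantities $v$, $w$ and $\omega$ increase with $a$, while
$|q|^2/a$ decreases. Thus
\begin{equation}\label{mona}
\partial_a(T/a^2)<0,\qquad \partial_aV>0 .
\end{equation}
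We now show that, wherever $T\le a^2$ and $v\ge\pi/2$,
\begin{equation}\label{monu}
\partial_uT>0,\qquad \partial_uV>0 .
\end{equation}
In this region $a\ge|q|e^u>ve^u$. It follows that $w>4$, for otherwise
$u>v^2/w>0.6$, and then $w>1.2+(\pi/2)e^{0.6}>4$. The first term of
Eq.~(\ref{T}) has $u$-derivative larger than $w$. The second is $\varphi^2$
times the product of
\[
\frac{2\sinh u}{u}\,\frac{e^u}{w^2}
\qquad\text{and}\qquad u+\frac{(u+b)^2}{u+c}.
\]
The first factor exceeds $2/w^2$ and increases when $w>4$, and the second has
derivative at least $1$. The third term of Eq.~(\ref{T}) has derivative
$-4\varphi a/w^2\ge-4\varphi/w$. Altogether,
\[
\partial_uT>w-2+2(\varphi/w-1)^2>0 .
\]

For the phase we use $\partial_\omega V=\Re F_\alpha$. With
$E=\varphi q/a-\alpha$, the partial derivatives of $F(\alpha,a)$ are
\begin{align}
F_\alpha&=\frac1{\varphi+\alpha}+\frac{1+q/E}{2k+c}+\frac{ab}{(2k+c)qE},
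\label{Falpha}\\
F_a&=\frac{\alpha}{aE}-\frac{k}{2k+c}\Big(1-\frac{\alpha}{qE}\Big).
\label{Fa}
\end{align}
The first term of Eq.~(\ref{Falpha}) has nonnegative real part. By
Eq.~(\ref{axis}), $\gamma=\arg(2k+c)$ lies in $(0,\pi/4)$. The condition
$U\le0$ gives $|E|\ge|q|\omega/a>|q|v$. Hence $|q/E|<2/\pi<\cos\gamma$, and
the second term has positive real part. Finally, $T\le a^2$ implies
$\varphi/a<w/2$, so that $\Im E<-v\varphi/a$ and
$-\pi/2\le\arg E<-\arg q$. The denominator of the third term then has its
argument in $(-\pi/2,\pi/4)$. This proves Eq.~(\ref{monu}).

Consider now the set where $T=a^2$ and $v>\pi/2$. By Eq.~(\ref{monu}) it
contains at most one $u$ for each $a$. For large $a$ it contains one, which
tends to infinity with $a$: indeed $T/a^2\to0$ at fixed $u$, whereas
$T\to\infty$ with $u$ at fixed $a$. On this set $be^u<a$. The implicit
function theorem and Eqs.~(\ref{mona}) and (\ref{monu}) therefore make it a
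single curve, along which $u$, $v$ and $V$ increase strictly with $a$.
Towards small $a$ the curve can only end at $v=\pi/2$, where $V<2\pi$. So
each value $V=2\pi n$ is reached exactly once, at points $b<a_1<a_2<\cdots$.
The corresponding zero is simple since $\Re F_\alpha>0$, and it moves to the
right:
\[
\Re\frac{d\alpha}{da}
=\frac{\partial_uU\,\partial_aV-\partial_aU\,\partial_uV}
{|F_\alpha|^2\,\partial_u\omega}>0 .
\]

This gives the stability diagram. {\it For all $Pe,z>0$, the equations
$T=a^2$, $V=2\pi$ have exactly one solution $(u,a_1)$. The stationary state
is locally exponentially stable below, and unstable above,
\begin{equation}\label{betac}
\beta_c=B(a_1)>B(b)=\tfrac12+z .
\end{equation}
There are exactly $n$ unstable pairs for $a_n<a<a_{n+1}$, and two pairs are
never marginal together.} As a check, substitution shows that
$u\approx0.653$, $a_1\approx10.77$ solve the two equations for $z=0.002$ and
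$\varphi=35.15$. This gives $\beta_c\approx1.30$, the critical point quoted
in \cite{G}.

We have verified the hypotheses of the Hopf theorem for semilinear parabolic
equations \cite{Henry}: a simple pair crosses at nonzero speed, and the rest
of the spectrum stays a finite distance to the left. The theorem provides a
unique smooth family of small periodic solutions, with
$\beta-\beta_c=\beta_2A^2+O(A^4)$ at amplitude $A$. If $\beta_2>0$ they are
stable, and the transition is continuous. If $\beta_2<0$ they are unstable.
In that case, just above $\beta_c$, every solution off the stable manifold
leaves a fixed neighborhood of the stationary state, and the transition is
discontinuous.

We can compute $\beta_2$ without constructing any eigenfunction. Let
$\dot X=b+\beta\nu$ and $m=\beta\int_0^\infty e^{-kx}P\,dx-1/k$. Integrating
Eq.~(\ref{FP}) by parts gives, for any $k$ with $\Re k>0$,
\begin{equation}\label{m}
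\dot m=(k^2+k\dot X)\,m+k+b+\beta Je^{-k}.
\end{equation}
Such moments with real $k$ have been used to prove blow-up \cite{CCP} and to
study the supercooled Stefan problem \cite{Blore}. We choose complex values
instead. For a periodic solution of frequency $\omega$, let
$a=\beta\langle\nu\rangle$ and $c=a+b$, the brackets denoting time averages.
Then $X=ct+\xi(t)$, with $\xi$ periodic and of mean zero. Let $k_n$ and $q_n$
be the values of $k$ and $q$ at $\alpha=in\omega$. For $k=k_n$ the
integrating factor of Eq.~(\ref{m}) is periodic, so that
\begin{equation}\label{exact}
\big\langle e^{-in\omega t-k_n\xi}\,(q_ne^{k_n}+\beta J)\big\rangle=0,
\qquad n\ne0 .
\end{equation}
These exact equations involve only $\xi$. Indeed $\dot J=\varphi(\nu-J)$, so
the $n$th harmonic of $\beta J$ is that of $\xi$ multiplied by
$h_n=in\omega\varphi/(\varphi+in\omega)$.

The value of $\beta$ follows from $\frac{d}{dt}\int xP\,dx=J-\dot X\phi$.
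Averaging this identity, with $\dot X=b+\beta J+\beta\dot J/\varphi$, gives
\begin{equation}\label{sum}
\beta=B(a)+\frac{\langle(\beta J-a)^2\rangle}{c\,\varphi}.
\end{equation}
In particular, every smooth periodic wave has a lower mean default rate than
the stationary state at the same $\beta$.

On the bifurcating branch,
$\xi=Ae^{i\omega t}+A_2e^{2i\omega t}+{\rm c.c.}+O(A^3)$, with $A$ real and
$A_2=O(A^2)$. Define
\[
L_n=h_n-k_n(q_ne^{k_n}+a)=k_nq_ne^{k_n}\big(e^{-F(in\omega,a)}-1\big).
\]
At threshold $L_1=0$, whereas $L_2\ne0$ because only one pair is marginal.
Writing $k=k_1$ and $q=q_1$, Eq.~(\ref{exact}) for $n=2$ and $n=1$ gives, up
to $O(A^4)$,
\begin{align*}
L_2A_2&=\tfrac12k_2(2h_1-h_2+L_2)A^2,\\
-L_1&=k(h_1-h_{-1}-h_2)A_2+\tfrac12k^2(h_1+h_{-1})A^2 .
\end{align*}
Set $s=i\omega/\varphi$ and $\sigma=h_1+h_{-1}=2|h_1|^2/\varphi>0$. Then
$h_1-h_{-1}-h_2=-\sigma(2+s)/(1+2s)$. Hence $L_1=-k\sigma\Gamma A^2/2$, with
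\begin{equation}\label{Gamma}
\Gamma=k-k_2\,\frac{2+s}{1+2s}\Big(1+\frac{2h_1-h_2}{L_2}\Big).
\end{equation}
To the same order, $L_1=-kqe^k(iF_\alpha\delta\omega+F_a\delta a)$, where
$\delta\omega$ and $\delta a$ are the shifts from threshold. Dividing by
$kqe^kF_\alpha$ and taking real parts eliminates $\delta\omega$.
Equation~(\ref{sum}) reads $\beta-\beta_c=B'\delta a+\sigma A^2/c$, and we
arrive at
\[
(\beta-\beta_c)\,\Re\frac{d\alpha}{d\beta}=\sigma\Lambda A^2+O(A^4),
\]
where $d\alpha/d\beta=-F_a/(B'F_\alpha)$ and
\begin{equation}\label{Lambda}
\Lambda=-\Re\bigg[\frac1{F_\alpha}
\bigg(\frac{F_a}{b/c+c/\varphi}+\frac{\Gamma}{2qe^k}\bigg)\bigg].
\end{equation}
All quantities are evaluated at threshold. {\it The transition is continuous
if $\Lambda>0$ and discontinuous if $\Lambda<0$.}

The sign can be found analytically in three limits. In each of them, $F$
extends smoothly to the limit in suitable variables, and $F=2\pi i$ has a
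nondegenerate solution there. The implicit function theorem continues this
solution, and by the uniqueness proved above the continuation is the critical
point. The limits of Eq.~(\ref{Lambda}) below are therefore exact.

Take first slow revival, $\varphi\to0$ at fixed $Pe$. The critical point
tends to that of model I, with $qe^k\to-a$, $h_n\to0$, $L_2\not\to0$ and
$F_\alpha\to(1+1/q)/(2k+c)$. Also $\Gamma\to k-k_2/2$, which equals
$k^2/(2k+c+k_2)$ because $k_2(k_2+c)=2k(k+c)$. Thus
\[
\Lambda\to\frac1{2a}\Re\Big[k^2\,\frac{2k+c}{2k+c+k_2}\,\frac{q}{1+q}\Big].
\]
Let $\vartheta=\arg k$. Since $v^2/u^2=1+c/u$ decreases along the axis,
$\gamma<\pi/4<\arg k_2<\vartheta$. Therefore $\arg(2k+c+k_2)$ lies between
$\gamma$ and $\vartheta$. In addition, $\gamma>\arg(k+c)=\pi/2-\vartheta$ and
$0<\arg[q/(1+q)]<\pi/2$. The bracket thus has its argument in
$(\pi/2,3\pi/2)$. {\it For every $Pe$, the transition is discontinuous when
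revival is slow enough.}

For the other two limits put $\alpha=cp$, so that $k\to p$, $k_2\to2p$ and
\begin{equation}\label{Lp}
\Lambda=\Re\Big[\frac{dp}{d\beta}-\frac{c\,\Gamma}{2qe^kF_p}\Big].
\end{equation}
For fast revival, $\varphi\to\infty$ at fixed $Pe$, we use
$\lambda=c^2/\varphi$ as the control parameter. Then
$F\to p-\ln(1-\lambda p/q)$, with $q=b+p$. This equals $2\pi i$ at
$\lambda=2$ and $p=iv$, where $e^p=(b-p)/(b+p)$ and
\[
b=-v\cot(v/2),\qquad \pi<v<2\pi .
\]
The solution is nondegenerate, since $F_p=1+2b/|q|^2$ is real and
$\Re F_\lambda=-v^2/|q|^2\ne0$. Equation~(\ref{B}) now gives
\[
\beta_c=1+(2-Pe)\sqrt{z/(2Pe)}+O(z)
\]
and $c\,d\beta/d\lambda\to(b+2)/4$. Furthermore $2h_1-h_2\to4p^2$ and
$L_2\to-8p^4/q^2$, so that $\Gamma\to2q^2/p-3p$ and
$\Re[\Gamma/(qe^k)]\to(v^2+6b^2)/|q|^2$. Equation~(\ref{Lp}) becomes
\begin{equation}\label{fast}
\frac{\Lambda}{c}\to\frac{(6-b)v^2-6b^2(b+2)}{2(b+2)(b^2+v^2+2b)} .
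\end{equation}
This is negative for $b\ge6$. For $b<6$, the ratio $v^2/b^2=\tan^2(v/2)$
decreases from $+\infty$ as $b$ grows, while $6(b+2)/(6-b)$ increases to
$+\infty$. They cross once, at $Pe_*\approx1.73$. {\it For fast revival, the
transition is continuous if $Pe<Pe_*$ and discontinuous if $Pe>Pe_*$.}

For weak noise, $Pe\to\infty$ at fixed $z$, we use $r=a/b$. Then
$s=z(1+r)p$ and $F\to p+\ln(1+s)-\ln(1-rs)$. This equals $2\pi i$ at $r=1$,
$p=iv$ and $s=iy$, where
\[
v=2\pi-2\arctan y,\qquad z=y/(2v).
\]
Here $F_p=1+4z/(1+y^2)$ and $\Re F_r=-y^2/(1+y^2)\neq0$. Hence
$\beta_c\to1/2+z$, and the bound (\ref{betac}) is sharp for every $z$. We
also have $d\beta/dr\to1/4+z$, $c/q\to2$, $e^k\to(1-s)/(1+s)$ and
$(2h_1-h_2)/L_2\to-(1+s)/(2s^2)$. It follows that $\Gamma\to p(2-s)/s^2$ and
\begin{equation}\label{weak}
\Lambda\to\frac{v\,[\,2y(y^2-3)-v(y^2+3)\,]}{y(1+y^2)(v+2y)F_p}.
\end{equation}
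The ratio $2y(y^2-3)/(y^2+3)$ is negative for $y<\sqrt3$ and then increases
without bound. Since $v$ decreases and $z$ increases with $y$, there is again
a single change of sign, at $z_*\approx0.44$. {\it For weak noise, the
transition is discontinuous if $z<z_*$ and continuous if $z>z_*$.}

The coefficient $\Lambda$ is analytic in $(Pe,z)$, so these regions are
separated by tricritical points, where $\Lambda=0$. At large fixed $Pe$ the
order changes at least twice as $z$ grows: the transition is first
discontinuous, then continuous, and then discontinuous again.

In model I, Eq.~(\ref{m}) gives more. Here $\beta J=a$, so its source term
vanishes at every zero of $\Delta$. Using $\dot\phi=J-\nu$, we find that
$Z=e^{k\beta\phi}m$ obeys
\begin{equation}\label{Z}
\dot Z=\alpha Z
\end{equation}
along the full nonlinear dynamics. The drift towards default is at least $b$,
so $\phi\le\phi(0)+J/b$ and $Z$ is bounded. For $a>a_1$ we may choose
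$\Re\alpha>0$. Every initial condition with $Z(0)\neq0$ then leads in finite
time to a divergence of the default rate. As for the Hopf branch,
Eq.~(\ref{exact}) factorizes for $n=1$ into $(qe^k+a)(-kA+O(A^3))=0$. All
small periodic waves therefore sit exactly at $a=a_1$ and share one
frequency. The transition of model I is never continuous.

We turn to the second question, for which we go back to model II with $N$
firms. A default may now trigger a cascade of others at the same instant.
Cascades absorb stray units, which is the synchronization mechanism of
Mirollo and Strogatz \cite{MS}. Related effects are known in a discrete
stochastic network \cite{DP} and in finite leaky networks \cite{GT}. Fix
$\beta\in(0,1)$ with $1/\beta$ not an integer, and let
$M=\lfloor1/\beta\rfloor$ and $d=1-M\beta\in(0,\beta)$. Let $\epsilon$ be
small; the constants in $O(\epsilon)$ will depend on $\beta$ only. At time
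$\tau_0=0$ all firms are bankrupt.

We now measure time in units of $1/b$. Firm $i$ carries a Brownian motion
$W_i$ of variance $2t/Pe$, and a Poisson clock of rate $1/z$ that revives it
when it is bankrupt. Defaults are processed one by one, and $X(t)$ equals $t$
plus $\beta/N$ times their number. The level $Y_i=x_i+X$ of an active firm
follows $W_i$. The firm defaults when $X$ reaches $Y_i$, and it is revived at
$Y_i=X+1$.

For an integer $t\ge0$, let $t_0=\max(0,t-4M-2)$. Call firm $i$
{\it regular} in the window $[t_0,t+3]$ if $W_i$ varies there by less than
$\epsilon$, if its clock rings in every subinterval of length $\epsilon$, and
if $W_i(t_0)-W_i(t')\le\epsilon+t_0-t'$ for all $t'\le t_0$. Such a firm has
$x_i\le1+2\epsilon$ throughout the window. Let $G_i$ be the largest number of
disjoint subintervals over which $W_i$ falls by $1/2$. These variables are
independent across firms, and $G_i$ has a geometric tail by the strong Markov
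property. As $Pe\to\infty$ and $z\to0$, the mean of $G_i$ and the probability
of being irregular vanish, uniformly in $t$. For large $Pe$ and small $z$,
Chernoff's bound and a union bound then give $\mu>0$ with the following
property. For large $N$, with probability at least $1-e^{-\mu N}$, every
window with $t\le e^{\mu N}$ has at most $\epsilon N$ irregular firms and
$\sum_iG_i\le\epsilon N$. On this event the argument is deterministic.

We construct crisis times $\tau_1<\tau_2<\cdots$ by induction, writing $X_j$
for the value of $X$ just after $\tau_j$. Each cycle will have two
properties. (i) Of the firms bankrupt just after $\tau_j$, all but at most
$(1+5/\beta)\epsilon N$ default again at $\tau_{j+1}$. (ii) The cycle lasts
$1+O(\epsilon)$, only $O(\epsilon)N$ defaults occur strictly inside it, and
$[1-O(\epsilon)]N$ occur at $\tau_{j+1}$. In particular,
$X_{j+1}-X_j=1+\beta+O(\epsilon)$. Assume both for $j<n$, and use the window
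with $t=\lfloor\tau_n\rfloor$, which covers the last $2M+1$ cycles and the
next one.

Let $x^{(j)}$ be the position of a regular firm just after $\tau_j$, set to
$0$ if it is bankrupt. Suppose that it is active just after $\tau_{j+1}$.
During the cycle it was revived at most twice, and by (ii) each revival
raised its level by $1+O(\epsilon)$. The final cascade then moved it down by
$\beta-O(\epsilon)$. Hence
\begin{gather*}
x^{(j+1)}=x^{(j)}-\beta+O(\epsilon)\pmod 1,\\
0<x^{(j+1)}\le1-\beta+O(\epsilon).
\end{gather*}
An orbit of the exact rotation $x\to x-\beta$ has at most $2M$ consecutive
points in the arc $[0,1-\beta]$. Indeed, it enters $[0,\beta)$ within $M-1$
steps and leaves the arc at the next step, unless it is at $0$. From $0$ it
visits $1-\beta,\dots,1-M\beta=d$ and then leaves. By compactness, for small
$\epsilon$ a regular firm cannot be active after $2M+1$ consecutive crises.

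A regular firm that is active just after $\tau_n$ was therefore bankrupt
after some crisis in the window, and since the last such crisis it has
followed the orbit of $0$. That crisis is one of
$\tau_{n-M},\dots,\tau_{n-1}$, and $x^{(n)}\ge d/2$. By (i), the active
fraction just after $\tau_n$ is at most $[1+M(1+5/\beta)]\epsilon$. This
bound involves neither $n$ nor the constants in (ii), so errors do not
accumulate.

As long as $X-X_n<d/4$, no regular firm can default, and an irregular one
defaults at most $1+G_i$ times. There are at most $2\epsilon N$ such
defaults, so $X(\tau_n+\epsilon)\le X_n+3\epsilon$. Call the {\it pack} the
regular firms that are bankrupt just after $\tau_n$. They are all revived by
time $\tau_n+\epsilon$, and until their next default their levels stay in
$X_n+1+[-\epsilon,4\epsilon]$. Let $\tau_{n+1}\le\tau_n+1+4\epsilon$ be the
first time at which $X\ge X_n+1+4\epsilon$. Each default in the pack occurs
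with $X\ge X_n+1-\epsilon$ and raises $X$ by $\beta/N$. So at most
$5\epsilon N/\beta$ of its members default before $\tau_{n+1}$, and all the
others default exactly at $\tau_{n+1}$. This is (i).

Only $O(\epsilon)N$ firms can thus default strictly inside the cycle. Each
does so at most $3+G_i$ times, since $X$ advances by less than $3/2$.
Moreover, the part of the cascade at $\tau_{n+1}$ that takes place below
$X_n+1-\epsilon$ involves no member of the pack. Therefore
$X=X_n+1+O(\epsilon)$ just before $\tau_{n+1}$, and the cycle lasts
$1+O(\epsilon)$. This gives (ii) and completes the induction.

We have proved the following. {\it Let $0<\beta<1$ with $1/\beta$ not an
integer, and let $\eta>0$. If $Pe$ is large enough and $z$ small enough,
there is $\mu>0$ such that, for large $N$ and with probability at least
$1-e^{-\mu N}$, an economy started from a general bankruptcy undergoes crises
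until time $e^{\mu N}$. The intervals between them lie within a fraction
$\eta$ of $\Theta/b$, and in each of them at least $(1-\eta)N$ firms fail at
the same instant.} The conditions on $Pe$ and $z$ do not depend on $N$. By
Eq.~(\ref{betac}), the mean-field stationary state is always stable for
$\beta\le1/2$. Stability and synchronization therefore coexist down to
arbitrarily weak feedback.

The threshold $\beta_c$ thus marks the end of stability against small
perturbations, but a single large shock can start lasting crises well below
it. The same conclusions apply when Eq.~(\ref{FP}) is read as a model of
interbank contagion, of depinning \cite{G}, or of excitatory neurons with a
refractory state. We have not determined the full shape of the set
$\Lambda=0$ between the limits treated here, nor the state reached just above
a discontinuous transition. Whether the unstable waves found for $\Lambda<0$
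connect to the recurrent cascades also remains open.

\begin{thebibliography}{99}
\bibitem{setting} Write $P=f+J\psi$, where $\psi$ is continuous, has compact
support in $(0,\infty)$ and zero integral, and is smooth except for a jump
$-1$ of $\psi'$ at $x=1$. Then $\nu=f'(0)$, $J=\varphi(1-\int f)$ and
$\dot f=f''+(b+\beta\nu)(f'+J\psi')+J[\psi''+\delta(x-1)]-\varphi(\nu-J)\psi$.
The Dirichlet operator $\partial_x^2$ is sectorial. The other terms form a
continuous polynomial map from weighted $H^{7/4}$ to weighted $L^2$. In
model I, $J$ is constant and the last term is absent.
\end{thebibliography}

\end{document}
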